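\documentclass[11pt,twoside,leqno]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\std}{(S^3,\xi_{\rm std})}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Computing the support genus is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is NP-hard to decide whether a Legendrian link in the standard contact three-sphere lies on a page of a planar open book. It is also NP-hard to decide whether a closed contact three-manifold is planar, even among Stein fillable rational homology spheres. We give Legendrian links of positive support genus all of whose sublinks, up to any prescribed size, have support genus zero.
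\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Giroux \cite{g02} showed that every contact structure on a closed oriented three-manifold is supported by an open book; see \cite{e06} for an exposition. A contact structure has many supporting open books, and one would like to recognize the simplest ones.

The same problem arises for Legendrian links. Akbulut and Ozbagci \cite{ao01} gave an algorithm which places any Legendrian link in $\std$ on a page of a supporting open book. Their pages usually have large genus.

Etnyre and Ozbagci \cite{eo08} defined the \emph{support genus} $sg(M,\xi)$ as the least genus of a page of an open book supporting $\xi$. When it is zero, $(M,\xi)$ is called \emph{planar}. Onaran introduced the corresponding invariant of Legendrian knots, and Chatterjee extended it to links.

\begin{definition}[\cite{o10,c20}]
The \emph{support genus} $sg(L)$ of a Legendrian link $L$ in $(M,\xi)$ is the least $g$ such that some open book supporting $\xi$ has a page of genus $g$ which contains $L$ and induces its contact framing.
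\end{definition}

Write $Y(L)$ for the contact manifold obtained by Legendrian surgery on a link $L$ in $\std$. This surgery composes the monodromy with Dehn twists, so $sg(Y(L))\leq sg(L)$.

Obstructions to planarity have come from symplectic fillings \cite{e04,w10,ggp20} and from Heegaard Floer homology \cite{oss05}. In some families they lead to a simple complete answer. Ghiggini, Golla and Plamenevskaya \cite{ggp20} read off planarity of the link of a normal surface singularity from its resolution graph. Li and Wang \cite{lw12} found the support genus of every Legendrian right handed trefoil. Farkas \cite{f26} proved that a knot of support genus zero in $\std$ satisfies $tb+|rot|\leq-1$, and that the converse holds for $T(2,2n+1)$, $T(3,4)$ and $T(3,5)$.

In the other direction, Stenhede \cite{s26} has announced that every Legendrian link in every closed contact three-manifold has support genus at most one. We do not use this result. If it is granted, computing the support genus amounts to the following question.

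\begin{question}
Is there an efficient criterion which tells which Legendrian links, and which contact three-manifolds, have support genus zero?
\end{question}

We study this question by encoding hypergraphs. A \emph{hypergraph} $H=(V,E)$ is a finite set $V$ of vertices with a family $E$ of nonempty subsets, called edges. A \emph{colouring} is a map $\eps\colon V\to\{+,-\}$. It is \emph{$g$-balanced} if each edge has at least $g$ vertices of each sign, and \emph{proper} if it is $1$-balanced. For each hypergraph $H$ and each integer $k\geq0$, we construct in Section 2 a Legendrian link $L_k(H)$ in $\std$. Its components are unknots and connected sums of trefoils. First, balanced colourings give planar pages.

\begin{theorem}\label{t:yes}
If $H$ has a $(2k+4)$-balanced colouring, then $sg(L_k(H))=0$.
\end{theorem}

Conversely, planar pages give proper colourings, even after some stabilizations.

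\begin{theorem}\label{t:no}
Suppose that $H$ has no proper colouring. Let $L'$ be obtained from $L_k(H)$ by stabilizing each component at most $k$ times. Then there is no Stein cobordism from $Y(L')$ to a planar contact manifold. In particular, $Y(L')$ and $L'$ have positive support genus.
\end{theorem}

Together these give our main result. Links are presented by front diagrams, and contact manifolds by Legendrian surgery diagrams.

\begin{theorem}\label{t:main}
The following problems are NP-hard.
\begin{enumerate}
\item Given a Legendrian link $L$ in $\std$, decide whether $sg(L)=0$.
\item Given a contact rational homology sphere $Y(L)$, decide whether it is planar.
\item Given a Legendrian knot $K$ in a manifold $Y(L)$ which is promised to be planar, decide whether $sg(K)=0$.
\end{enumerate}
The reductions are many-one for {\rm(1)} and {\rm(2)}, and Turing for {\rm(3)}. Moreover, for every fixed $k$ it is NP-hard to distinguish links of support genus zero from links whose support genus stays positive after any $k$ or fewer stabilizations of each component.
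\end{theorem}

Thus the answer to Question 1.2 is negative unless $\mathrm{P}=\mathrm{NP}$. Unless $\mathrm{NP}=\mathrm{coNP}$, no obstruction to planarity that has polynomially verifiable certificates can be complete. Since the algorithm of \cite{ao01} runs in polynomial time, (2) remains NP-hard when the input is an open book. Several problems about smooth links are known to be NP-hard, see for instance \cite{la17}, but we know of no earlier such result for the support genus.

The construction also shows, with no assumption from complexity theory, that planarity cannot be tested on sublinks of bounded size.

\begin{theorem}\label{t:sub}
For every $m$ there is a Legendrian link $L$ in $\std$ such that $L$ and $Y(L)$ have positive support genus, while every sublink of $L$ with at most $m$ components has support genus zero.
\end{theorem}

Our method needs many components. It does not determine the complexity of the support genus of a single knot in $\std$. Nor does it show whether planarity is decidable at all.

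\vspace{10pt}

Here is the plan of the proof. Each vertex of $H$ gives a bundle of parallel strands which make a zigzag together. A Legendrian isotopy changes the sign of this common zigzag, in exchange for changing the sign of one private zigzag on each strand. Hence all colourings of $H$ describe the same Legendrian link. Each edge gives a component with trefoil summands. By the theorem of Li and Wang, these fit on a planar page if the component has enough private zigzags of both signs. For the converse, a planar open book embeds the homology of the surgery trace in a diagonal lattice, and we read a colouring from this embedding.

\section{\textbf{Proof of Theorem \ref{t:yes}}}

All knots are oriented, and all open books in this section support $\std$. We write $U$ for the Legendrian unknot with $tb=-1$, and $S_\pm$ for the stabilization which changes $rot$ by $\pm1$. The \emph{Hopf open book} is the annulus with one right handed Dehn twist, and its core is $U$.

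We use the following standard facts \cite{e06}. A graph in a page can be Legendrian realized if each complementary region meets the binding. A neighbourhood of the graph in the page is then a ribbon for it. A boundary connected sum of pages gives the contact connected sum. A positive stabilization along an arc is a connected sum with $\std$, performed in a neighbourhood of that arc, and the core of the new Hopf band is a copy of $U$ in the new summand.

Call a Legendrian link \emph{layered} in an open book if its components are Legendrian realizations of homologically nontrivial simple closed curves on distinct pages.

Suppose that disjoint Legendrian knots $C$ and $K$ are joined by a Legendrian arc $\gamma$ which leaves both on the left, or both on the right, in the contact planes. Let $C+_\gamma K$ be the Legendrian realization of their band sum in the ribbon of $C\cup\gamma\cup K$. It can be taken to agree with $C$ away from $\gamma$. The same definition applies when $C$ is an edge of a Legendrian graph.

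\begin{lemma}\label{l:band}
Let $C$ be a component or an edge of a Legendrian link or graph $\Lambda$, and let $\gamma$ meet $\Lambda$ only in its endpoint on $C$. Suppose that a ball disjoint from $\Lambda$ contains $K$ and meets $\gamma$ in a terminal segment. Then, up to Legendrian isotopy, replacing $C$ by $C+_\gamma K$ is the same as replacing it by $S_\pm(C\#K)$. The sign depends only on the side on which $\gamma$ leaves, and the two sides give opposite signs.
\end{lemma}

\begin{proof}
Shrink the ball and pull it along $\gamma$ into a Darboux ball which meets $\Lambda$ in one standard arc of $C$. As in the proof that Legendrian connected sums are well defined \cite{eh03}, the resulting local configuration depends only on the Legendrian type of $K$ and on the side. So for a fixed side there is a Legendrian knot $f(K)$, independent of $\Lambda$, such that the operation replaces $C$ by $C\#f(K)$.

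Now put $U$ and $K$ in disjoint balls and join them by an arc. Applying the above in both orders gives
$$f(K)=U\#f(K)=U+_\gamma K=K\#f(U).$$
The knot $f(U)=U+_\gamma U$ is a smooth unknot. It has $tb=-2$, because ribbon framings add under a split band sum. By \cite{ef09} it is $S_+(U)$ or $S_-(U)$, so $f(K)=S_\pm(K)$. Reversing orientations exchanges the two sides and exchanges $S_+(U)$ with $S_-(U)$.
\end{proof}

We call the side which gives $S_+$ the \emph{positive side}. For $K=U$, Lemma \ref{l:band} is the usual way of stabilizing a knot on a page \cite{e04,o10}.

\begin{lemma}\label{l:sum}
Let $\Lambda$ be layered in a planar open book, let $C$ be a component, and let $K$ be a knot with $sg(K)=0$. For either sign, the link obtained by replacing $C$ with $S_\pm(C\#K)$ is layered in a planar open book.
\end{lemma}

\begin{proof}
Put $K$ on a planar page. It does not bound a disk there, since $\xi_{\rm std}$ is tight. Thus each side of $K$, like each side of $C$, is joined to the binding by an arc in its page. Choose such arcs on the side with the required sign, and form the boundary connected sum of the two open books at their endpoints, matching the page of $K$ with that of $C$. The new page is planar, and the two arcs join to an arc $\gamma$. Apply Lemma \ref{l:band}, taking the second summand as the ball.
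\end{proof}

The next lemma moves all components to one page. It uses the stabilization along a knot from \cite{bev12}.

\begin{lemma}\label{l:page}
If $\Lambda$ is layered in a planar open book, then the link obtained by applying $S_+$ once to each component has support genus zero.
\end{lemma}

\begin{proof}
Join each component $C$ to the binding by an arc in its page which leaves $C$ on the positive side. Choose distinct endpoints on the binding. Let $a$ be the properly embedded arc which comes in along this arc, runs once around $C$ on the positive side, and returns. Stabilize the open book along $a$. The two feet of the new handle are adjacent, so the page stays planar and gains a boundary component $b_C$.

Let $c$ be the core of the new Hopf band. The curves $C$, $c$ and $b_C$ cobound a pair of pants in the page. The band sum of $C$ and $c$ across this pair of pants is therefore parallel to $b_C$. The curve $c$ is a copy of $U$ in the new summand, which is disjoint from $\Lambda$. By Lemma \ref{l:band}, the band sum represents $S_+(C)$ in the complement of the other components.

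Do this for every component. No handle is attached to any $b_C$, so we obtain curves parallel to distinct boundary components. They lie in disjoint collars on which the monodromy is the identity, and so they slide to a common page.
\end{proof}

Now consider fronts of tangles with $m$ strands, oriented from left to right and composed by juxtaposition. Let $Z^\pm$ be the $m$-copy of an arc with one zigzag of sign $\pm$; that is, $m$ small vertical translates of that front. Let $D^\pm$ be the trivial tangle in which each strand has its own small zigzag of sign $\pm$. The following identity belongs to the calculus of Legendrian braids in \cite{ev18}, and a closed version of it underlies the classification of negative torus links in \cite{det24}. We include a proof.

\begin{lemma}\label{l:flip}
The tangles $Z^+D^-$ and $Z^-D^+$ are Legendrian isotopic relative to their ends.
\end{lemma}

\begin{proof}
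Let $\delta$ be the front without cusps in which the top strand descends across all the others. Then $F=\delta^m$ is the positive full twist. We claim that
\begin{equation}\label{e:twist}
Z^\pm F\simeq D^\pm .
\end{equation}
The contactomorphism $(x,y,z)\mapsto(x,-y,-z)$ exchanges the signs of zigzags and takes $F$ to another positive word for the full twist. Two positive words for the same braid are related by commutations and type III moves. So it suffices to treat $Z^-$.

In a negative zigzag the strand turns back at a right cusp, climbs to the left, and turns forward at a left cusp. Number the strands of $Z^-$ from the bottom. The backward branch of strand $s$ crosses the incoming branches of strands $s+1,\dots,m$, and then the outgoing branches of strands $1,\dots,s-1$. There are no other crossings. Hence a planar isotopy of fronts takes $Z^-$ to $X^m$, where $X$ is the tangle in which the bottom strand turns back, crosses all the others on its backward branch, and turns forward on top.

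In $X\delta$, the two branches which meet at the left cusp both cross the other $m-1$ strands. Type II moves pull this cusp down through those strands. What remains is the trivial tangle with one small negative zigzag on the bottom strand. A small zigzag slides freely along its strand, so we can repeat this cancellation $m$ times in $X^m\delta^m$. Each strand is the moving strand of exactly one factor $X$. This proves (\ref{e:twist}).

Finally, $Z^+Z^-$ and $Z^-Z^+$ are $m$-copies of Legendrian isotopic arcs. Therefore
$$Z^+D^-\simeq Z^+Z^-F\simeq Z^-Z^+F\simeq Z^-D^+.\qedhere$$
\end{proof}

We can now construct the link. Fix $k\geq0$ and $H=(V,E)$ with $V=\{1,\dots,n\}$. Put
\begin{equation}\label{e:const}
j=k+2,\qquad A=k+5,\qquad B=3n+k+6,\qquad r=B(2A^2B)^A.
\end{equation}
There will be one \emph{edge component} for each $e\in E$, and $r$ \emph{vertex components} for each $i\in V$. The \emph{set} of an edge component is $e$, and the set of a vertex component is $\{i\}$. Fix any ordering of the components.

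Let $P$ be the page of the boundary connected sum of $n$ Hopf open books. It is a disk with $n$ holes. Let $G\subset P$ be the Legendrian graph consisting of a circle $U_i$ around each hole and a tree which joins these circles. The $U_i$ are copies of $U$ in disjoint balls. Orient them so that the outer boundary of $P$ lies on their positive sides.

For a nonempty set $e\subset V$, let $c_e$ be the band sum of the circles $U_i$, $i\in e$, along the tree. For each component, with set $e$, take a Legendrian realization of $c_e$ in the ribbon of $G$. Push these curves to distinct nearby pages in the chosen order. This gives a layered link $\Lambda_0$. Along $U_i$, away from the tree, $\Lambda_0$ is a bundle of parallel push-offs of $U_i$, with one strand for each component whose set contains $i$.

Given a colouring $\eps$, insert the tangle $Z^{\eps(i)}D^{-\eps(i)}$ into the bundle along $U_i$, for every $i$. By Lemma \ref{l:flip}, \emph{the resulting Legendrian link $\Lambda$ does not depend on $\eps$}. Let $T$ be the Legendrian right handed trefoil with $tb=1$ and $rot=0$.

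\begin{definition}
The link $L_k(H)$ is obtained from $\Lambda$ by taking the connected sum of each edge component with $j$ copies of $T$, and then applying $S_+$ once to every component.
\end{definition}

Suppose now that $\eps$ is $2j$-balanced, and use $\eps$ to describe $\Lambda$. For each $i$, take the boundary connected sum of $P$ with one more Hopf open book. Attach it at the outer boundary if $\eps(i)=+$, and at the $i$-th hole if $\eps(i)=-$. Band sum the edge $U_i$ of $G$ with the new core, along an arc which misses the rest of $G$. This gives a Legendrian graph $G_\eps$ on a planar page. By Lemma \ref{l:band}, $G_\eps$ is $G$ with each edge $U_i$ stabilized with sign $\eps(i)$.

Repeat the construction of $\Lambda_0$ in the ribbon of $G_\eps$. The result is layered in a planar open book, and it is $\Lambda_0$ with $Z^{\eps(i)}$ inserted along each $U_i$. To reach $L_k(H)$, three steps remain:
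\begin{enumerate}
\item[(a)] stabilize each component once with sign $-\eps(i)$, for each $i$ in its set;
\item[(b)] add $j$ summands $T$ to each edge component;
\item[(c)] apply $S_+$ to every component.
\end{enumerate}

Since $\eps$ is $2j$-balanced, step (a) gives each edge component at least $2j$ stabilizations of each sign. The knot $K=S_+S_-(T)$ has support genus zero by \cite[Theorem 1.4]{lw12}; see also \cite{f26}. For any knot $C$ we have
$$S_+(C\#K)=S_+^2S_-(C\#T).$$
Apply Lemma \ref{l:sum} with this $K$ to each edge component, $j$ times. This carries out step (b), together with $2j$ positive and $j$ negative stabilizations from step (a). Carry out all the remaining stabilizations of step (a) by Lemma \ref{l:sum} with $K=U$. The link is still layered in a planar open book. Lemma \ref{l:page} now carries out step (c) and puts $L_k(H)$ on a single planar page. This proves Theorem \ref{t:yes}.

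\section{\textbf{Proof of Theorem \ref{t:no}}}

We first compute the classical invariants. Let $d=|e|$. By Lemma \ref{l:band}, $c_e$ is $S_+^{d-1}(U)$, so it has $tb=-d$ and $rot=d-1$. Passing from $\Lambda_0$ to $\Lambda$ adds $d$ stabilizations of each sign to this component. Each summand $T$ raises $tb$ by $2$. Hence in $L_k(H)$,
\begin{equation}\label{e:inv}
(tb,rot)=
\begin{cases}
(-3d+2j-1,\ d) & \text{for an edge component with $|e|=d$,}\\
(-4,\ 1) & \text{for a vertex component.}
\end{cases}
\end{equation}
In the basis $[U_i]$, the Seifert form of $P$ is minus the identity. By (\ref{e:twist}), inserting $Z^\pm$ lowers the linking number of each pair of strands in the bundle by one. So distinct components with sets $e$ and $f$ have
\begin{equation}\label{e:lk}
lk=-2|e\cap f|.
\end{equation}

For $a\in\Z^N$, write $\sigma(a)$ for the sum of its coordinates. We use the Euclidean inner product. The next lemma is the lattice obstruction of Etnyre \cite{e04}, in the refined form of \cite{ggp20}.

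\begin{lemma}\label{l:lattice}
Let $L$ be a Legendrian link in $\std$, and suppose that there is a Stein cobordism from $Y(L)$ to a planar contact manifold. Then for some $N$ there are vectors $a_C\in\Z^N$, one for each component $C$, such that
$$|a_C|^2=1-tb(C),\qquad \sigma(a_C)=rot(C),\qquad a_C\cdot a_{C'}=-lk(C,C')\quad(C\neq C').$$
\end{lemma}

\begin{proof}
Attach Stein handles to $B^4$ along $L$, and then attach the cobordism. This gives a Stein filling $W$ of a planar contact manifold. Each component $C$ gives a class in $H_2(W)$ of square $tb(C)-1$, on which $c_1$ takes the value $rot(C)$, and distinct classes intersect in the linking number \cite{go98}.

By Wendl's theorem \cite{w10}, $W$ is deformation equivalent to an allowable Lefschetz fibration over the disk with planar fibre. Let $\alpha_1,\dots,\alpha_N$ be its vanishing cycles, oriented coherently with the outer boundary of the fibre. Then $H_2(W)$ is the group of $a\in\Z^N$ for which $\sum a_s[\alpha_s]$ vanishes in the first homology of the fibre. By \cite[Propositions 2.1 and 2.4]{ggp20}, the intersection number of $a$ and $a'$ is $-a\cdot a'$, and the value of $c_1$ on $a$ is $\sigma(a)$.
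\end{proof}

We also need a version of the sunflower lemma of Erd\H{o}s and Rado \cite{er60}. The \emph{support} of a vector is the set of its nonzero coordinates.

\begin{lemma}\label{l:sun}
Let $A\geq1$ and $B\geq2$. Every list of $B(2A^2B)^A$ vectors in $\Z^N$ of squared length at most $A$ has $B$ members of the form $w+y_1,\dots,w+y_B$, where $w,y_1,\dots,y_B$ are integer vectors with pairwise disjoint supports.
\end{lemma}

\begin{proof}
Put $R_s=B(2A^2B)^s$. We show by induction on $s\leq A$ that the conclusion holds for every list of $R_s$ vectors whose supports have size at most $s$ and whose entries have absolute value at most $A$. The case $s=0$ is clear.

For $s>0$, take a maximal sublist with pairwise disjoint supports. If it has at least $B$ members, take $w=0$. Otherwise the union of their supports has at most $A(B-1)$ elements, and it meets the support of every nonzero member of the list. There are at most $B-1$ zero members, and
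$$R_s-(B-1)\geq 2A\cdot A(B-1)\cdot R_{s-1}.$$
So $R_{s-1}$ members have the same nonzero entry in the same coordinate. Replace that entry by zero, apply the induction hypothesis, and then restore the entry in $w$.
\end{proof}

Let $L'$ be as in the theorem, and suppose that $Y(L')$ has a Stein cobordism to a planar contact manifold. We shall construct a proper colouring of $H$. Take the vectors of Lemma \ref{l:lattice} for $L'$. Stabilizations do not change linking numbers, so (\ref{e:lk}) still applies. By (\ref{e:inv}), the vectors of vertex components have squared length at most $k+5=A$. All the vectors have squared length less than $B$, and hence support of size less than $B$.

For each $i\in V$, apply Lemma \ref{l:sun} to the $r$ vertex components with set $\{i\}$. We obtain $B$ of their vectors in the form
$$b_{i,s}=w_i+y_{i,s},\qquad s=1,\dots,B,$$
with $w_i,y_{i,1},\dots,y_{i,B}$ of pairwise disjoint supports. By (\ref{e:lk}),
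$$|w_i|^2=b_{i,1}\cdot b_{i,2}=2.$$
A vector $x$ whose support has size less than $B$ is orthogonal to at least one $y_{i,s}$. Therefore
\begin{equation}\label{e:core}
x\cdot w_i=x\cdot b_{i,s}\quad\text{for some }s.
\end{equation}
Let $a_e$ be the vector of the edge component for $e$. Then (\ref{e:core}) and (\ref{e:lk}) give $a_e\cdot w_i=2$ for $i\in e$. For $i\neq l$, using (\ref{e:core}) twice gives
$$w_i\cdot w_l=b_{i,s}\cdot w_l=b_{i,s}\cdot b_{l,t}=0$$
for suitable $s$ and $t$.

Since $|w_i|^2=2$, the number $\sigma(w_i)$ is $2$, $0$ or $-2$. Define $\eps(i)=+$ if $\sigma(w_i)=2$, and $\eps(i)=-$ otherwise.

Fix an edge $e$ of size $d$. Suppose that its component received $p$ positive and $q$ negative stabilizations in passing to $L'$, so $p+q\leq k$. By (\ref{e:inv}) and $j=k+2$,
$$|a_e|^2=3d-2k-2+p+q,\qquad \sigma(a_e)=d+p-q.$$
Consider the integer vector $y=a_e-\sum_{i\in e}w_i$. The inner products above give
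$$|y|^2=d-2k-2+p+q,\qquad \sigma(y)=d+p-q-\sum_{i\in e}\sigma(w_i).$$
Every integer vector satisfies $|\sigma(y)|\leq|y|^2$.

If all vertices of $e$ have sign $+$, then $-\sigma(y)=d-p+q$, and this inequality gives $p\geq k+1$. If all have sign $-$, then $\sigma(y)\geq d+p-q$, and it gives $q\geq k+1$. Both are impossible. Hence $\eps$ is proper, contrary to the hypothesis on $H$.

Taking the trivial cobordism shows that $Y(L')$ is not planar, and so $sg(L')>0$. This proves Theorem \ref{t:no}.

\begin{remark}
The rotation numbers are essential. Suppose that every edge has at least $3j$ vertices. In step (a) of Section 2, give each edge component exactly $2j$ positive stabilizations and make the others negative, whatever the colouring is. The same proof then puts the resulting link on a planar page. This link has the smooth type and the Thurston--Bennequin invariants of $L_k(H)$. So the surgery trace of $L_k(H)$ always carries some Stein structure with planar boundary, and its smooth topology cannot detect the non-planarity in Theorem \ref{t:no}.
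\end{remark}

\section{\textbf{Proof of Theorem \ref{t:main}}}

Deciding whether a hypergraph whose edges all have size three has a proper colouring is NP-complete \cite{lo73}. Let $H_0=(V_0,E_0)$ be such a hypergraph. Fix $k$, and put $g=2k+4$. We first create a gap between the two possible answers. Much stronger gap theorems are proved in \cite{agh17}, but a simple product is enough here.

Take $2g-1$ disjoint copies of $H_0$. Let $H$ have all their vertices. The edges of $H$ are the unions of $g$ edges taken from $g$ different copies. There are $\binom{2g-1}{g}|E_0|^g$ of these, each of size $3g$.

If $H_0$ has a proper colouring, then using it on every copy gives a $g$-balanced colouring of $H$. If $H_0$ has none, then every colouring of $H$ has a monochromatic edge of $H_0$ in each copy. At least $g$ of these have the same sign, and their union is a monochromatic edge of $H$. So $H$ has no proper colouring.

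Put $L=L_k(H)$. Theorems \ref{t:yes} and \ref{t:no} give the following alternative.
\begin{itemize}
\item If $H_0$ has a proper colouring, then $sg(L)=0$ and $Y(L)$ is planar.
\item If it has none, then $L'$ and $Y(L')$ have positive support genus for every $L'$ obtained by stabilizing each component of $L$ at most $k$ times. This includes $L'=L$.
\end{itemize}

Next we check the size of $L$. For fixed $k$, the number $r$ in (\ref{e:const}) is polynomial in $n=|V|$. So the number $M$ of components is polynomial in the size of $H_0$. Draw the front of $G$ as a horizontal segment with $n$ tails, each ending on a copy of the two-cusped front of $U$. The front of $\Lambda_0$ consists of vertical translates of pieces of this front. Near each vertex and each cusp, every component follows one of finitely many local models, scaled down and translated. Two components therefore cross $O(n)$ times. Inserting the tangles, trefoils and zigzags leaves a front with $O(nM^2)$ crossings and cusps, which can be written down in polynomial time. This proves (1) and the last assertion of the theorem.

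For (2), it remains to see that $Y(L)$ is a rational homology sphere. Let $I$ be the matrix whose rows are the indicator vectors of the sets of the components. By (\ref{e:inv}) and (\ref{e:lk}), the linking matrix of the surgery is
$$-2II^{\mathsf T}-\Delta,$$
where $\Delta$ is diagonal. The entries of $\Delta$ are $3$ for vertex components and $3g-2k-2>0$ for edge components. So the linking matrix is negative definite, and (2) follows.

For (3), let $C_1,\dots,C_M$ be the components of $L$. Put $Y_t=Y(C_1\cup\dots\cup C_t)$, with $Y_0=\std$. For $t=0,1,\dots,M-1$ in turn, ask whether the knot $C_{t+1}$ has support genus zero in $Y_t$. Stop at the first negative answer. A positive answer implies that $Y_{t+1}$ is planar, so every question that is asked satisfies the promise.

If $H_0$ has a proper colouring, then all of $L$ lies on one planar page. Surgery on some components leaves the others on that page, so all the answers are positive. Conversely, if all the answers are positive, then $Y_M=Y(L)$ is planar, so $H_0$ has a proper colouring. This proves (3), and with it Theorem \ref{t:main}.

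\section{\textbf{Proof of Theorem \ref{t:sub}}}

Let $d=8m$. Let $H$ have $2d-1$ vertices, with every subset of size $d$ as an edge. Any colouring has $d$ vertices of the same sign, so $H$ has no proper colouring. By Theorem \ref{t:no}, both $L=L_0(H)$ and $Y(L)$ have positive support genus.

A sublink of $L$ with at most $m$ components is contained in $L_0(H')$, where $H'$ has the same vertices as $H$ and at most $m$ of its edges. Each of these edges has $8m$ vertices, so we can choose pairwise disjoint subsets of size $8$, one in each edge. Colour four vertices of each subset $+$ and four $-$, and colour the remaining vertices arbitrarily. This colouring of $H'$ is $4$-balanced. By Theorem \ref{t:yes}, $L_0(H')$ lies on a planar page, and hence so does the sublink. This proves Theorem \ref{t:sub}.

\begin{thebibliography}{OSSz05}

\bibitem[AO01]{ao01}
Selman Akbulut and Burak Ozbagci.
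\newblock Lefschetz fibrations on compact Stein surfaces.
\newblock {\em Geometry and Topology}, Volume 5, 319--334, 2001.

\bibitem[AGH17]{agh17}
Per Austrin, Venkatesan Guruswami and Johan H\aa stad.
\newblock $(2+\varepsilon)$-Sat is NP-hard.
\newblock {\em SIAM Journal on Computing}, Volume 46, 1554--1573, 2017.

\bibitem[BEV12]{bev12}
Kenneth L.~Baker, John B.~Etnyre and Jeremy Van Horn-Morris.
\newblock Cabling, contact structures and mapping class monoids.
\newblock {\em Journal of Differential Geometry}, Volume 90, 1--80, 2012.

\bibitem[C20]{c20}
Rima Chatterjee.
\newblock Links in overtwisted contact manifolds.
\newblock arXiv:2011.12217, 2020.

\bibitem[DET24]{det24}
Jennifer Dalton, John B.~Etnyre and Lisa Traynor.
\newblock Legendrian torus and cable links.
\newblock {\em Journal of Symplectic Geometry}, Volume 22, 2024.

\bibitem[EF09]{ef09}
Yakov Eliashberg and Maia Fraser.
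\newblock Topologically trivial Legendrian knots.
\newblock {\em Journal of Symplectic Geometry}, Volume 7, 77--127, 2009.

\bibitem[ER60]{er60}
Paul Erd\H{o}s and Richard Rado.
\newblock Intersection theorems for systems of sets.
\newblock {\em Journal of the London Mathematical Society}, Volume 35, 85--90, 1960.

\bibitem[E04]{e04}
John B.~Etnyre.
\newblock Planar open book decompositions and contact structures.
\newblock {\em International Mathematics Research Notices}, Number 79, 4255--4267, 2004.

\bibitem[E06]{e06}
John B.~Etnyre.
\newblock Lectures on open book decompositions and contact structures.
\newblock {\em Floer homology, gauge theory, and low-dimensional topology}, Clay Math. Proc. 5, 103--141, 2006.

\bibitem[EH03]{eh03}
John B.~Etnyre and Ko Honda.
\newblock On connected sums and Legendrian knots.
\newblock {\em Advances in Mathematics}, Volume 179, 59--74, 2003.

\bibitem[EO08]{eo08}
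John B.~Etnyre and Burak Ozbagci.
\newblock Invariants of contact structures from open books.
\newblock {\em Transactions of the American Mathematical Society}, Volume 360, 3133--3151, 2008.

\bibitem[EV18]{ev18}
John B.~Etnyre and Vera V\'ertesi.
\newblock Legendrian satellites.
\newblock {\em International Mathematics Research Notices}, 2018. arXiv:1608.05695.

\bibitem[F26]{f26}
Csaba Daniel Farkas.
\newblock On the support genus of Legendrian positive torus knots.
\newblock arXiv:2612.32599, 2026.

\bibitem[GGP20]{ggp20}
Paolo Ghiggini, Marco Golla and Olga Plamenevskaya.
\newblock Surface singularities and planar contact structures.
\newblock {\em Annales de l'Institut Fourier}, Volume 70, 1791--1823, 2020.

\bibitem[G02]{g02}
Emmanuel Giroux.
\newblock G\'eom\'etrie de contact: de la dimension trois vers les dimensions sup\'erieures.
\newblock {\em Proceedings of the International Congress of Mathematicians}, Vol.~II, 405--414, 2002.

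\bibitem[Go98]{go98}
Robert E.~Gompf.
\newblock Handlebody construction of Stein surfaces.
\newblock {\em Annals of Mathematics}, Volume 148, 619--693, 1998.

\bibitem[La17]{la17}
Marc Lackenby.
\newblock Some conditionally hard problems on links and 3-manifolds.
\newblock {\em Discrete and Computational Geometry}, Volume 58, 580--595, 2017.

\bibitem[LW12]{lw12}
Youlin Li and Jiajun Wang.
\newblock The support genus of certain Legendrian knots.
\newblock {\em Journal of Knot Theory and Its Ramifications}, Volume 21, 1250105, 2012. Theorem numbers refer to arXiv:1101.5213.

\bibitem[Lo73]{lo73}
L\'aszl\'o Lov\'asz.
\newblock Coverings and colorings of hypergraphs.
\newblock {\em Proceedings of the Fourth Southeastern Conference on Combinatorics, Graph Theory, and Computing}, 3--12, 1973.

\bibitem[O10]{o10}
Sinem \c{C}elik Onaran.
\newblock Invariants of Legendrian knots from open book decompositions.
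\newblock {\em International Mathematics Research Notices}, Number 10, 1831--1859, 2010.

\bibitem[OSSz05]{oss05}
Peter Ozsv\'ath, Andr\'as Stipsicz and Zolt\'an Szab\'o.
\newblock Planar open books and Floer homology.
\newblock {\em International Mathematics Research Notices}, Number 54, 3385--3401, 2005.

\bibitem[S26]{s26}
Eric Stenhede.
\newblock Every Legendrian link in every contact three-manifold has support genus at most one.
\newblock Preprint, 2026, as reported in \cite{f26}.

\bibitem[W10]{w10}
Chris Wendl.
\newblock Strongly fillable contact manifolds and $J$-holomorphic foliations.
\newblock {\em Duke Mathematical Journal}, Volume 151, 337--384, 2010.

\end{thebibliography}
\end{document}
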